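\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\textup{\textsc{opt}}}
\newcommand{\ALG}{\textup{\textsc{alg}}}
\newcommand{\NFD}{\textup{\textsc{nfd}}}
\newcommand{\prob}[1]{\textup{\textsc{#1}}}

\title{Short Proofs for Generalized and Variable-Sized Bin Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \prob{Generalized Bin Covering}, $n$ items of given sizes are distributed among $m$ bins, and bin $i$ pays a profit $p_i$ if the sizes of its items add up to at least its demand $d_i$. Hellwig and Souza proved two main results for the unit supply model, in which each bin exists once. The problem has a $5$-approximation with running time $O(nm\sqrt{m+n})$, and if $p_i=d_i$ for all bins, then \prob{Next Fit Decreasing} has approximation ratio exactly $9/4$.

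We give short, self-contained proofs of both results. The first is obtained in a stronger form: one greedy pass over the items, followed by a simple repair, is a $3$-approximation with running time $O((n+m)\log(n+m))$. Neither matchings nor split items nor linear programs are needed. The second result follows by an induction with four short cases. Both proofs bound the optimum by putting prices on the items.
\end{abstract}

\section{Introduction}

\paragraph{Models and Motivation}
We consider \prob{Generalized Bin Covering} as defined by Hellwig and Souza~\cite{HS}. An instance $(I,J)$ has bins $I=\{1,\dots,m\}$ and items $J=\{1,\dots,n\}$. Bin $i$ has a \emph{demand} $d_i>0$ and a \emph{profit} $p_i\ge 0$, and item $j$ has a \emph{size} $s_j>0$. Each item may be put into at most one bin. A bin is \emph{covered} once its items have total size at least $d_i$, and we want to maximize the total profit of the covered bins. One may think of the bins as orders that are paid only when served in full. \prob{Variable-Sized Bin Covering} is the case in which $p_i=d_i$ for all $i$.

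We work in the \emph{unit supply model}, where each bin can be used once. Our guarantees carry over to the \emph{infinite supply model}, since no solution covers more than $n$ copies of a bin. We write $\OPT(I,J)$ for the optimal profit and $\ALG(I,J)$ for the profit of an algorithm $\ALG$. A polynomial time algorithm is a \emph{$\rho$-approximation} if $\OPT(I,J)\le\rho\cdot\ALG(I,J)$ on every instance.

\paragraph{Our Contribution}
In Section~\ref{sec:gbc} we reprove the $5$-approximation theorem of~\cite[Theorem~1]{HS}, with factor $3$ and a smaller running time. The original proof separates the bins that an optimal solution covers with one oversized item from the other bins. It treats the former by weighted matching. For the latter it solves a relaxation with splittable items, proves optimality by an exchange argument, and transforms the result twice. We handle both kinds of bins with one greedy rule that never splits an item, and we compare the result with the optimum by one inequality per bin.

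In Section~\ref{sec:nfd} we reprove the tight bound of $9/4$ for \prob{Next Fit Decreasing} ($\NFD$) from~\cite[Theorem~8]{HS}. The original analysis uses fourteen auxiliary statements, several transformations of the instance, and the notions of well-covered bins and of the head of an instance. We cut the instance at the first bin that $\NFD$ skips and apply induction.

None of our proofs relies on a cited result. We do not revisit the hardness result and the asymptotic approximation scheme that also appear in~\cite{HS}.

\paragraph{Related Work}
The classical problem with identical bins goes back to Assmann et al.~\cite{AJKL}. Asymptotic approximation schemes for it are due to Csirik, Johnson, and Kenyon~\cite{CJK} and to Jansen and Solis-Oba~\cite{JS}. A reduction from \prob{Partition} rules out absolute ratios below $2$ unless $\mathrm{P}=\mathrm{NP}$.

The closest work is~\cite{HS}, and we keep several of its ideas. Passing the contents of partly filled bins along, and comparing the result with a single bin, comes from its Lemma~6. For $\NFD$ we take from it the lower bound example, the volume bound, the counting of items when no bin holds more than two, and the plan of recursing on a tail of the instance. Giving the items one by one to the highest bidder is the greedy method for submodular welfare; see Fisher, Nemhauser, and Wolsey~\cite{FNW} and Lehmann, Lehmann, and Nisan~\cite{LLN}. There the bids are marginal values, whereas our bids do not depend on the load of an uncovered bin. Lemma~\ref{lem:price} is an instance of the standard weak duality bound for the configuration linear program. What we add is the greedy rule for this problem, the choice of prices, and the resulting analyses.

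A preprint of December 2026~\cite{New} also gives better approximation algorithms for \prob{Generalized Bin Covering} with unit supply. We have seen only an excerpt of it. The algorithm described there groups the bins, computes a fractional solution by the ellipsoid method, and rounds further linear programs. We cannot compare with the rest of that preprint, and we do not claim that the factor $3$ is new or the best known.

\paragraph{Notation}
For $K\subseteq J$ let $s(K)=\sum_{j\in K}s_j$, and for $B\subseteq I$ let $p(B)=\sum_{i\in B}p_i$. The \emph{efficiency} of bin $i$ is $e_i=p_i/d_i$. Let $p_{\max}$ be the largest profit of a bin with $d_i\le s(J)$, or $0$ if there is no such bin. We omit the argument $(I,J)$ when the instance is clear. Running times count arithmetic operations and comparisons.

\section{Generalized Bin Covering}\label{sec:gbc}

\begin{theorem}\label{thm:gbc}
For \prob{Generalized Bin Covering} with unit supply, the algorithm $\ALG$ of Figure~\ref{fig:alg} runs in time $O((n+m)\log(n+m))$ and satisfies
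\[
\OPT\;\le\;2\,\ALG+p_{\max}\;\le\;3\,\ALG .
\]
In particular, it is a $5$-approximation with running time $O(nm\sqrt{m+n})$.
\end{theorem}

The algorithm auctions off the items. As long as bin $i$ is uncovered, its \emph{bid} for an item of size $x$ is
\[
v_i(x)\;=\;\min\{p_i,\;e_i x\}.
\]
The analysis rests on two facts. A bin that is still uncovered at the end has bid for every item, so the bids of these bins provide prices that bound the optimum (Lemma~\ref{lem:price}). The auction may leave many bins partly filled, but all of them except one can be covered afterwards (Lemma~\ref{lem:shift}).

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item Delete the bins with $d_i>s(J)$. Renumber so that $e_1\ge\dots\ge e_m$ and $s_1\ge\dots\ge s_n$.
\item For $j=1,\dots,n$, put item $j$ into the uncovered bin $i$ with the highest bid $v_i(s_j)$, choosing the smallest index in case of a tie. If at any time no uncovered bin is left, return the current solution.
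\item Let $a_1<\dots<a_l$ be the bins that are non-empty but uncovered. Empty them, and for $h=1,\dots,l-1$ put the former contents of $a_{h+1}$ into $a_h$.
\item Return this solution or the one that puts all items into a most profitable bin, whichever is better.
\end{enumerate}
\end{minipage}}
\caption{The algorithm $\ALG$.}\label{fig:alg}
\end{figure}

A \emph{price function} is a non-decreasing function $\lambda\colon[0,\infty)\to[0,\infty)$ that satisfies $\lambda(x+y)\le\lambda(x)+\lambda(y)$ for all $x,y$. We call $\lambda(s_j)$ the \emph{price} of item $j$ and $y_i=\max\{0,\,p_i-\lambda(d_i)\}$ the \emph{surplus} of bin $i$.

\begin{lemma}\label{lem:price}
For every price function, $\OPT\le\sum_{i\in I}y_i+\sum_{j\in J}\lambda(s_j)$.
\end{lemma}

\begin{proof}
If an optimal solution covers bin $i$ with the items $O_i$, then
\[
p_i\;\le\;y_i+\lambda(d_i)\;\le\;y_i+\lambda(s(O_i))\;\le\;y_i+\sum_{j\in O_i}\lambda(s_j).
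\]
Sum over these bins. The sets $O_i$ are disjoint, and all terms are non-negative.
\end{proof}

\begin{lemma}\label{lem:shift}
After Step~3 the bins $a_1,\dots,a_{l-1}$ are covered.
\end{lemma}

\begin{proof}
Let $a=a_h$ and $b=a_{h+1}$, and let $j$ be an item that Step~2 put into $b$. Bin $a$ was uncovered at that time and would have won a tie. Hence
$v_a(s_j)<v_b(s_j)\le e_b s_j\le e_a s_j$.
But $v_a(x)=e_a x$ for all $x\le d_a$. So $s_j>d_a$, and item $j$ alone covers $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gbc}]
No solution covers a bin deleted in Step~1, so we ignore those bins. Let $S_i$ be the contents of bin $i$ after Step~2, and let $C$ and $U$ be the sets of covered and uncovered bins at that time. If $U=\emptyset$, the algorithm is optimal. Otherwise all items have been assigned, and we define
\[
\lambda(x)=\max_{i\in U}v_i(x).
\]
Each $v_i$ is a price function, and hence so is their maximum. The bins in $U$ have bid for every item, so
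\begin{equation}\label{eq:bid}
\lambda(s_j)\le v_i(s_j)=\min\{p_i,\;e_i s_j\}\qquad\text{for all } i\in I \text{ and } j\in S_i .
\end{equation}
Let $w_i=y_i+\sum_{j\in S_i}\lambda(s_j)$. Lemma~\ref{lem:price} gives $\OPT\le\sum_i w_i$, and we bound each $w_i$ using~\eqref{eq:bid}.

\emph{Case $i\in U$.} Here $\lambda(d_i)\ge v_i(d_i)=p_i$, so $y_i=0$. Thus $w_i\le e_i s(S_i)\le p_i$, and $w_i=0$ if $S_i$ is empty.

\emph{Case $i\in C$ and $S_i=\{j\}$.} Both $y_i$ and $\lambda(s_j)$ are at most $p_i$, so $w_i\le 2p_i$.

\emph{Case $i\in C$ and $|S_i|\ge2$.} Let $j$ be the last item put into $i$. The earlier ones have total size less than $d_i$, so their prices sum to at most $p_i$. Item $j$ is no larger than they are, so $s_j<d_i$. Therefore $\lambda(s_j)\le\min\{p_i,\lambda(d_i)\}=p_i-y_i$, and again $w_i\le 2p_i$.

Summing up,
\[
\OPT\;\le\;2\,p(C)+p(\{a_1,\dots,a_l\}).
\]
By Lemma~\ref{lem:shift}, the solution of Step~3 covers $C$ and all the bins $a_h$ with at most one exception, whose profit is at most $p_{\max}$. Thus $\OPT\le2\,\ALG+p_{\max}$. Step~4 ensures $\ALG\ge p_{\max}$.

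Apart from sorting, a direct implementation takes time $O(nm)$, which already gives the last sentence of the theorem. For the faster bound, keep the uncovered bins in two balanced search trees while item $j$ is handled. The first holds those with $d_i\le s_j$. They bid $p_i$ and are ordered by non-increasing profit, then by index. The second holds those with $d_i>s_j$. They bid $e_i s_j$ and are ordered by index. The winner is the first element of one of the two trees. As the item sizes decrease, bins move only from the first tree to the second, and they do so in order of non-increasing demand. Hence $O(n+m)$ tree operations suffice.
\end{proof}

\begin{remark}
For the factor $5$ of~\cite{HS}, even Lemma~\ref{lem:price} is unnecessary. Assume $U\ne\emptyset$ and let $b_j$ be the winning bid for item $j$. The winning bids of bin $i$ sum to at most $2p_i$ if $i\in C$, and to at most $p_i$ if $i\in\{a_1,\dots,a_l\}$. Any set $K$ of items that covers a bin $i\in U$ satisfies $\sum_{j\in K}b_j\ge\sum_{j\in K}v_i(s_j)\ge p_i$. With Lemma~\ref{lem:shift} this gives
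\[
\OPT\;\le\;p(C)+\sum_{j\in J} b_j\;\le\;3\,p(C)+p(\{a_1,\dots,a_l\})\;\le\;4\,\ALG .
\]
\end{remark}

\begin{example}
The factor $3$ is tight for $\ALG$. Let $0<\varepsilon<1/2$. Take two bins with demand and profit $1$, three bins with demand $1-\varepsilon$ and profit $1-2\varepsilon$, and three items of size $1-\varepsilon$. The first bin wins two items and the second bin wins the third. So $\ALG=1$, while $\OPT\ge3-6\varepsilon$.
\end{example}

\section{Variable-Sized Bin Covering}\label{sec:nfd}

From now on $p_i=d_i$ for all bins, so that $\OPT\le s(J)$. The algorithm $\NFD$ is stated in Figure~\ref{fig:nfd}. We use its numbering of bins and items, and $S_i$ now denotes the set of items it puts into bin $i$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item Renumber so that $d_1\ge\dots\ge d_m$ and $s_1\ge\dots\ge s_n$.
\item For $i=1,\dots,m$: if the unassigned items have total size less than $d_i$, \emph{skip} bin $i$. Otherwise put them into bin $i$, in order of their indices, until it is covered.
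\end{enumerate}
\end{minipage}}
\caption{The algorithm $\NFD$.}\label{fig:nfd}
\end{figure}

\begin{example}[Hellwig and Souza~\cite{HS}]\label{ex:nfd}
Let $0<\varepsilon<1/2$. Take one bin of demand $4$ and three of demand $3-2\varepsilon$, together with three items of size $2-\varepsilon$ and three of size $1-\varepsilon$. Then $\NFD$ spends the three large items on the first bin and skips the others, so $\NFD=4$. Pairing large and small items shows $\OPT\ge9-6\varepsilon$.
\end{example}

\begin{theorem}\label{thm:nfd}
For \prob{Variable-Sized Bin Covering} with unit supply, $\NFD$ runs in time $O(n\log n+m\log m)$ and satisfies $\OPT\le\frac94\,\NFD$. No smaller constant is possible.
\end{theorem}

\noindent\textbf{Proof outline.}
We look at the items that $\NFD$ uses before it first skips a bin. If the optimal bins containing these items are not worth too much, we discard those bins and use induction. Otherwise Lemma~\ref{lem:price} or the bound $\OPT\le s(J)$ settles the whole instance at once. Lemma~\ref{lem:cases} makes this alternative precise.

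\begin{observation}\label{obs:load}
If $|S_i|=t\ge2$, then $s(S_i)<\frac{t}{t-1}\,d_i$.
\end{observation}

\begin{proof}
The first $t-1$ items sum to less than $d_i$, and the last is at most their average.
\end{proof}

Suppose that $\NFD$ covers the bins $1,\dots,k$ and skips bin $k+1$, where $1\le k<m$. Let $E=S_1\cup\dots\cup S_k$, and let $I'=\{k+1,\dots,m\}$ and $J'=J\setminus E$. Put
\[
D=d_1+\dots+d_k,\qquad c=d_{k+1},\qquad r=s(J').
\]
Since bin $k+1$ is skipped,
\begin{equation}\label{eq:skip}
r<c\le d_k\le D/k .
\end{equation}
Write $\NFD'$ and $\OPT'$ for the respective profits on $(I',J')$. Fix an optimal solution $O$ of $(I,J)$, and let $W$ be the total demand of the bins that are covered in $O$ and contain an item of $E$. Every other bin covered in $O$ uses only items of $J'$. It therefore has demand at most $r$, and by~\eqref{eq:skip} it lies in $I'$. Hence
\begin{equation}\label{eq:split}
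\OPT\le W+\OPT'\qquad\text{and}\qquad\NFD=D+\NFD'.
\end{equation}

\begin{lemma}\label{lem:cases}
In this situation, $W\le\frac94D$ or $\OPT\le\frac94\,\NFD$.
\end{lemma}

\begin{proof}
\emph{Case 1: some bin $h\le k$ holds a single item.} Apply Lemma~\ref{lem:price} with $\lambda(x)=\min\{x,c\}$. Bin $i$ has surplus $d_i-c$ if $i\le k$, and $0$ otherwise. For $i\le k$, the last item of $S_i$ has price at most $c$, and the others together have price less than $d_i$. So the surplus of bin $i$ and the prices of its items sum to at most $2d_i$. For bin $h$ they sum to at most $d_h$. The prices in $J'$ sum to at most $r<d_h$. Thus $\OPT\le2D\le2\,\NFD$.

\smallskip
\emph{Case 2: each of the bins $1,\dots,k$ holds exactly two items.} Then $|E|=2k$, so at most $2k$ bins contribute to $W$. Any $k$ bins have total demand at most $D$, so $W\le2D$.

\smallskip
In the remaining cases each of the bins $1,\dots,k$ holds at least two items, and one of them, say $h$, holds at least three.

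\smallskip
\emph{Case 3: $k\ge2$.} Observation~\ref{obs:load} and~\eqref{eq:skip} give
\[
\OPT\;\le\;s(J)\;<\;2D-\frac{d_h}{2}+r\;<\;2D+\frac c2\;\le\;2D+\frac{D}{2k}\;\le\;\frac94\,\NFD .
\]

\smallskip
\emph{Case 4: $k=1$.} Scale the instance so that $D=d_1=1$; then $r<1$. Let $t=|E|\ge3$ and assume $\OPT>\frac94\,\NFD$. By~\eqref{eq:split} and Observation~\ref{obs:load},
\[
\frac94\,(1+\NFD')\;<\;s(J)\;<\;\frac{t}{t-1}+r\;\le\;\frac32+r\;<\;\frac52 .
\]
This forces $t\le4$, $r>3/4$, and $\NFD'<1/9$. In particular $s(J)<\frac32+r<3r$, so $O$ covers at most two bins of demand greater than $r$. If there are bins of demand at most $r$, they lie in $I'$. The first of them is covered by $\NFD$, which skips all earlier bins of $I'$. So each of them has demand at most $\NFD'<1/9$. As at most $t\le4$ bins contribute to $W$, we get $W\le2+\frac29<\frac94$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfd}]
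We use induction on $m$. If $\NFD$ skips no bin, which includes the case $m=0$, it is optimal. If it skips bin $1$, then no solution covers that bin. Deleting the bin changes neither $\OPT$ nor $\NFD$, and the induction hypothesis applies.

Otherwise we are in the situation of Lemma~\ref{lem:cases} and may assume $W\le\frac94D$. Then~\eqref{eq:split} and the induction hypothesis for $(I',J')$ yield
\[
\OPT\;\le\;W+\OPT'\;\le\;\tfrac94D+\tfrac94\,\NFD'\;=\;\tfrac94\,\NFD .
\]
Letting $\varepsilon\to0$ in Example~\ref{ex:nfd} shows that the constant is best possible. After sorting, $\NFD$ needs only linear time if it keeps track of the total size of the unassigned items.
\end{proof}

\end{document}
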